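\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,epigraph}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fS}{\mathfrak S}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf Step #1:}\ }
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Abs}{Abs}
\DeclareMathOperator{\Spin}{Spin}
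\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE\bf The Hausdorff dimension of the boundary of\\[2mm]
the ample cone of a hyperk\"ahler manifold}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The isotropic boundary of the ample cone of a projective hyperk\"ahler
manifold $M$ is either a round sphere or a nowhere dense subset of one.
Its Hausdorff dimension governs the growth of $\Aut(M)$, and has been
computed, mostly numerically, for a few K3 surfaces. We determine it
asymptotically for every deformation type and every Picard number
$\rho\geq4$. If the N\'eron--Severi lattice has discriminant $d$ and
contains an MBM class, the dimension is $\rho-2-\sigma(1+O(d^{-\eta}))$,
where $\eta>0$ and $\sigma=d^{-1/2+o(1)}$ is given explicitly by the
singular series of the MBM classes. For K3 surfaces with $\rho=4$ and
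$d$ prime, the codimension is asymptotic to $2\pi/(\sqrt d\,L(2,\chi_{-d}))$.
We also prove that for $\rho\geq6$, outside finitely many lattices in each
deformation type, the Apollonian carpet of $M$ is non-empty and contains
spheres of dimension $\lfloor\rho/2\rfloor-2$.
\end{abstract}

\tableofcontents

\section{Introduction}

{\setlength\epigraphwidth{0.8\linewidth}
\epigraph{\it Were the succession of stars endless, then the background
of the sky would present us an uniform luminosity\dots}
{\sc\scriptsize Edgar Allan Poe, ``Eureka'', 1848}}

\subsection{The isotropic boundary of the ample cone}

By a hyperk\"ahler manifold we mean a compact irreducible holomorphic
symplectic manifold. Let $M$ be a projective one, and $q$ its
Beauville--Bogomolov--Fujiki form. We write $\rho$ for the rank of
$\NS(M)$ and $d$ for the absolute value of its discriminant. The
projectivized positive cone of $\NS(M)\otimes\R$ is a hyperbolic space
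$\bH$ of dimension $\rho-1$. The hyperplanes orthogonal to the MBM classes
of type $(1,1)$ cut $\bH$ into chambers, and the ample classes form one of
them \cite{AV1}. On a K3 surface, the primitive MBM classes are the
classes of square $-2$.

The closure of the ample chamber meets the sphere at infinity
$\Abs\cong S^{\rho-2}$ in the {\bf isotropic boundary} of the ample cone.
For an observer placed at an ample class, this is the part of the sky
which is not hidden behind a wall. We denote its Hausdorff dimension by
$\delta(M)$, with the convention that the empty set has dimension $0$.
When $\NS(M)$ contains no MBM class, $\delta(M)=\rho-2$.

Amerik, Soldatenkov and Verbitsky \cite{ASV} proved that the isotropic
boundary agrees with the limit set of $\Aut(M)$ up to rational points.
They also proved that its real analytic arcs are contained in round
spheres lying in it. The union of these spheres is the {\bf Apollonian
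carpet}, and when it is non-empty it is dense in the limit set. Two
questions remain. How large is the isotropic boundary? And is a non-empty
carpet a feature of specially chosen lattices, or is it the rule?

\subsection{The Hausdorff dimension and the singular series}

The primitive MBM classes satisfy $-N\leq q(z)<0$, with $N$ depending only
on the deformation type \cite{AV2}. Those of square $-a$ are singled out
among the solutions of $q(z)=-a$ by congruence conditions
(Proposition \ref{prop_mbm}). Let $\fS_a$ be the {\bf singular series} of
this equation in $\NS(M)$ with these conditions, that is, the density of
its solutions over $\widehat\Z$; see \eqref{eq_series}. For a K3 surface
only $a=2$ occurs, and
\[
\fS_2=\prod_p\ \lim_{k\to\infty}p^{-k(\rho-1)}\,
\#\{z\in\NS(M)/p^k\ |\ q(z)\equiv-2 \bmod p^k\}.
\]
Writing $v_k$ for the volume of the unit ball in $\R^k$, put
\begin{equation}\label{eq_sigmaM}
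\sigma(M)=\frac{v_{\rho-2}}{2\sqrt d}\,\sum_{a=1}^N a^{\rho/2-1}\,\fS_a .
\end{equation}
Our main result identifies this number with the codimension of the
isotropic boundary.

\begin{theorem}\label{thm_main}
Fix a deformation type and an integer $\rho\geq4$. There is
$\eta=\eta(\rho)>0$ such that for all projective hyperk\"ahler manifolds
$M$ of this type and Picard number which have an MBM class in $\NS(M)$,
\[
\delta(M)=\rho-2-\sigma(M)\big(1+O(d^{-\eta})\big).
\]
Moreover, $d^{-1/2-\varepsilon}\ll_\varepsilon\sigma(M)\ll_\varepsilon
d^{-1/2+\varepsilon}$ for every $\varepsilon>0$.
\end{theorem}

\begin{proof} Subsection \ref{sub_proofs}. \end{proof}

For instance, on a K3 surface with $\rho=4$ and $d$ an odd prime
(Example \ref{ex_prime}),
\[
\delta(M)=2-\frac{2\pi}{\sqrt d\;L(2,\chi_{-d})}\big(1+O(d^{-\eta})\big).
\]

\begin{corollary}\label{cor_spectrum}
Fix a deformation type, $\rho\geq4$ and $\delta_0<\rho-2$. The manifolds
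with $\delta(M)\leq\delta_0$ have finitely many N\'eron--Severi lattices,
and $\delta$ takes finitely many values on them. In particular, the set
of all dimensions $\delta(M)$ has no accumulation point other than $\rho-2$.
\end{corollary}

\begin{proof} Subsection \ref{sub_proofs}. \end{proof}

\begin{remark}
On a K3 surface which contains a smooth rational curve and has
$\delta(M)>1$, the number of such curves of degree at most $B$ grows like
$B^{\delta(M)}$ (\cite{OS}, see also \cite{Do1}). The number of all
$(-2)$-classes of degree between $0$ and $B$ grows like $B^{\rho-2}$. Thus
$\sigma(M)$ is asymptotically the exponent with which the proportion of
irreducible classes decays.
\end{remark}

The theorem is asymptotic, and does not give the exact dimension for an
individual manifold. We do not treat $\rho=3$, where the walls are
geodesics whose images in the quotient may have infinite length.

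\subsection{Existence of Apollonian carpets}

The spheres in the examples of \cite[Section 7]{ASV} are mostly obtained by
making the form $q$ highly degenerate modulo a prime. Once $\rho\geq 6$,
it is enough that the discriminant be large.

\begin{theorem}\label{thm_carpet}
Fix a deformation type. For all but finitely many N\'eron--Severi lattices
of rank $\rho\geq6$, the Apollonian carpet of $M$ contains a sphere of
dimension $\lfloor\rho/2\rfloor-2$ which lies in no wall. In particular,
the limit set of $\Aut(M)$ is the closure of the carpet, and a subgroup of
$\Aut(M)$ acts on the convex hull of this sphere as a lattice in
$O(1,\lfloor\rho/2\rfloor-1)$.
\end{theorem}

\begin{proof} Subsection \ref{sub_proofs}. \end{proof}

This is close to optimal: on a K3 surface with square-free $d$, no sphere
of the carpet has dimension greater than $\rho/2-1$
(Proposition \ref{prop_upper}). For such surfaces the closure of the
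carpet has about twice the dimension of the carpet itself.

\subsection{Fractal ample cones and the spectral gap
(after A. Baragar et al.)}

Baragar discovered that the ample cone of a K3 surface can have a fractal
boundary, estimated its dimension in examples \cite{Ba1}, and realized the
classical Apollonian gasket in this way \cite{Ba2}. Dolgachev \cite{Do1}
related the dimension to the counting of curves, and observed in
\cite[Section 6]{Do2} that it is known in only a few cases. Even for the
classical gasket it is known only numerically \cite{VW}. Geometric
finiteness of $\Aut(M)$ and its consequences were studied by Kikuta
\cite{Ki1,Ki2} and Takatsu \cite{Ta}. The lower bound for $\delta(M)$
noted in \cite{ASV} is the dimension of a sphere in the carpet.

For K3 surfaces with $\rho\geq 3$, the lattices with finite automorphism
group were classified by Nikulin and Vinberg (see \cite{Ni}), and those of
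zero entropy by Yu \cite{Yu} and Brandhorst--Mezzedimi \cite{BM}. For
$\rho\geq4$, the finiteness of these lists is contained in the case
$\delta_0=0$ of Corollary \ref{cor_spectrum}.

Some of our tools come from the theory of reflection groups. Bounding a
discriminant by the Gram matrix of neighbouring walls goes back to
Nikulin, and the spectral gap of congruence quotients was used for
finiteness results in \cite{ABSW}. Thin groups with critical exponent
close to the maximum appear, for example, in \cite{Mag}. First-order
formulas for escape rates and dimensions are known for a fixed dynamical
system with a shrinking hole \cite{KL,FP}, and visibility to infinity
among random obstacles was studied in \cite{BJST}. In our problem the
walls are not random, they may intersect and cluster, and the non-compact
manifold which carries them changes with $d$.

The reason for Theorem \ref{thm_main} is as follows. By Siegel's formula,
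$\sigma$ is the mean number of walls crossed by a geodesic per unit
length. If the crossings were independent, a ray would stay ample until
time $t$ with probability $e^{-\sigma t}$, and the rays which stay ample
forever would have codimension $\sigma$. Two facts replace independence.
On balls of radius comparable to $\log d$, all walls pass through one
point of the projective space, and hence diverge from each other. At that
same scale the geodesic flow is already mixed, by the spectral gap.

\subsection{The structure of this paper}

In Section \ref{sec_hk} we isolate the properties of MBM classes which we
need. In Section \ref{sec_arith} we recall the spectral gap and compute
the density of the walls. Section \ref{sec_walls} describes the walls of
a lattice of large discriminant. The dimension formula is proved in
Section \ref{sec_dim}, and the spheres are constructed in Section
\ref{sec_spheres}. Sections \ref{sec_arith}--\ref{sec_spheres} concern
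arbitrary hyperbolic lattices. In Section \ref{sec_appl} we return to
hyperk\"ahler manifolds and give examples.

\section{Hyperk\"ahler manifolds and wall systems}\label{sec_hk}

\subsection{The basic definitions}

Let $(\Lambda,q)$ be an integral lattice of signature $(1,n)$ with
$n\geq3$. Put $V=\Lambda\otimes\R$ and $d=|\det\Lambda|$. We realize
$\bH$ as one sheet of $\{q=1\}\subset V$, so that $\cosh\dist(x,y)=q(x,y)$.
A negative vector $z$ defines a hyperplane $H_z=\bH\cap z^\perp$, and
$\sinh\dist(x,H_z)=|q(x,z)|/|q(z)|^{1/2}$. A point $x\in\bH$ defines a
Euclidean norm $\|v\|_x^2=2q(x,v)^2-q(v)$ on $V$. In this norm $\Lambda$
has covolume $\sqrt d$, and
\begin{equation}\label{eq_norm}
\|z\|_x^2=|q(z)|\cosh\big(2\dist(x,H_z)\big).
\end{equation}

\begin{definition}
A {\bf wall system of type $(N,m)$} is a non-empty set $\cS=-\cS$ of
primitive vectors $z\in\Lambda$ with $-N\leq q(z)<0$ which has the
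following property: if $z\in\cS$, $z'\in z+m\Lambda$ and $q(z')=q(z)$,
then $z'\in\cS$. The hyperplanes $H_z$, $z\in\cS$, are the {\bf walls}.
They form a locally finite family by \eqref{eq_norm}, and the components
of their complement are the {\bf chambers}. For a chamber $P$, we write
$\Abs P$ for the intersection of its closure with $\Abs$.
\end{definition}

Replacing $m$ by a multiple, we assume that $m\geq3$. The elements of
$\Spin(\Lambda\otimes\Q)$ which preserve $\Lambda$ and act trivially on
$\Lambda/m\Lambda$ form a congruence subgroup. Let
$\Gamma\subset SO^+(V)$ be its image. This is a torsion-free lattice
preserving $\cS$, and we put $\cM=\Gamma\backslash\bH$. No element of
$\Gamma$ sends a primitive vector $z$ to $-z$. Hence the stabilizer
$\Gamma_z$ of a wall $H_z$ is the image of a congruence subgroup of
$\Spin(z^\perp)$. By reduction theory there are finitely many
$\Gamma$-orbits of walls, and each $\Gamma_z\backslash H_z$ has finite
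volume, because $n-1\geq2$.

\subsection{MBM classes are defined by congruences}

\begin{proposition}\label{prop_mbm}
For each deformation type there are $N$ and $m$ with the following
property. If $M$ is projective and $\rho\geq4$, the primitive MBM classes
in $\NS(M)$ form either the empty set or a wall system of type $(N,m)$.
\end{proposition}

\begin{proof}
\step1 The lattice $L=H^2(M,\Z)$ has signature $(3,b_2-3)$ with
$b_2\geq6$. The monodromy group $\Mon$ has finite index in $O(L)$
\cite{V}. The set of primitive MBM classes is $\Mon$-invariant, and their
squares are bounded \cite{AV1,AV2}. This gives $N$.

The group $G=\Spin(L\otimes\Q)$ is isotropic over $\Q$ and has real rank
$3$, so its congruence kernel is central \cite{Ra}. Since $G(\R)$ is not
topologically simply connected, this kernel is trivial
\cite[Theorems 2 and 3]{PR}. Therefore there is a compact open subgroup
$K=\prod K_p\subset G(\mathbb A_f)$, preserving $L\otimes\widehat\Z$, such
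that $G(\Q)\cap K$ acts on $L$ by elements of $\Mon$.

\step2 Fix $1\leq a\leq N$, and let $Y$ be the quadric $q=-a$. Suppose
that $z,z'\in Y(\Z)$ and $z'=kz$ with $k\in K$. The rational space
$z^\perp$ is isotropic, so its spinor norm is surjective. Together with
Witt's theorem, this gives $g\in G(\Q)$ with $gz=z'$. Apply strong
approximation to the stabilizer $G_z=\Spin(z^\perp)$ and write
$g^{-1}k=hk'$ with $h\in G_z(\Q)$ and $k'\in K$. Then $gh\in G(\Q)\cap K$
sends $z$ to $z'$. Thus $z$ is a primitive MBM class if and only if $z'$ is.

The orbits of $K_p$ on $Y(\Z_p)$ are open, and for almost all $p$ there is
only one, by Witt's theorem for unimodular $\Z_p$-lattices. Hence the
$K$-orbits form an open partition of the compact space $Y(\widehat\Z)$.
The orbit of a point is therefore determined by its residue modulo some
integer $m$, which we can choose independently of $a$.
\end{proof}

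\section{Hyperbolic manifolds and arithmetic lattices}\label{sec_arith}

\subsection{Spherical means and the spectral gap}

On a complete hyperbolic manifold of dimension $k\geq2$, let $A_tf(x)$ be
the average of $f$ over the endpoints of the geodesics of length $t$
starting at $x$. The operator $A_t$ is a bounded continuous function of the
non-negative Laplacian $-\Delta$. Its value at the point
$\theta(k-1-\theta)$ of the spectrum is the spherical function
\begin{equation}\label{eq_spherical}
\varphi_\theta(t)=\int_{S^{k-1}}(\cosh t-e_1\sinh t)^{-\theta}\,de .
\end{equation}
Here and below, spheres of directions carry the uniform probability measure.

\begin{theorem}[Selberg, Jacquet--Langlands, Burger--Sarnak \cite{BS}]
\label{thm_gap}
Let $\Gamma'$ be the image of a congruence subgroup of the spin group of a
rational quadratic form of signature $(1,k)$, $k\geq2$. The non-zero
spectrum of $-\Delta$ on $\Gamma'\backslash\bH^k$ lies in $[3/16,\infty)$.
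Consequently, $\|A_tf\|\leq Ce^{-ct}\|f\|$ for all $f\in L^2$ of mean zero,
where $C,c>0$ depend only on $k$.
\end{theorem}

For $k=2$ this is Selberg's bound, transferred to quaternion algebras. The
general case follows from the restriction principle of \cite{BS}, applied
to an indefinite ternary subform. We use the theorem both for $\cM$ and
for the manifolds $\Gamma_z\backslash H_z$.

\subsection{The density of the walls}

Let $\cS$ be a wall system of type $(N,m)$, and
$\cS_a=\{z\in\cS\ |\ q(z)=-a\}$. Put
\begin{equation}\label{eq_series}
\fS_a=\lim_{j\to\infty}\,(j!)^{-n}\,
\#\{z\in(\cS_a+m\Lambda)/j!\Lambda\ |\ q(z)\equiv-a\bmod j!\}.
\end{equation}
Let $dv$ be the Lebesgue measure on $V$ for which $\Lambda$ has covolume
$1$, and $\omega_a=dv/dq$ the induced measure on the quadric $\{q=-a\}$.

\begin{theorem}[Siegel's mean value formula \cite{Si,We,BR}]\label{thm_siegel}
Let $dg$ be the invariant probability measure on $\Gamma\backslash SO^+(V)$.
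For every measurable $f\geq0$,
\[
\int_{\Gamma\backslash SO^+(V)}\ \sum_{z\in\cS_a}f(g^{-1}z)\,dg
=\fS_a\int_{q=-a}f\,d\omega_a .
\]
\end{theorem}

No average over the genus is needed here. Indeed, for $n\geq3$ the spin
groups of $\Lambda\otimes\Q$ and of $z^\perp$ both satisfy strong
approximation and have Tamagawa number $1$, and the formula is obtained by
unfolding the adelic integral. It shows in particular that $\fS_a$ does
not depend on the choice of $m$.

\begin{definition}
The {\bf density} $\sigma$ of $\cS$ is the mean number of walls crossed by
a geodesic segment of length $1$, with respect to the Liouville
probability measure on the unit tangent bundle of $\cM$.
\end{definition}

\begin{proposition}\label{prop_density}
We have
\[
\sigma=\frac{v_{n-1}}{2\sqrt d}\sum_{a=1}^Na^{(n-1)/2}\fS_a,
\qquad d^{-1/2-\varepsilon}\ll\sigma\ll d^{-1/2+\varepsilon},
\]
with implied constants depending only on $n$, $N$, $m$ and $\varepsilon$.
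\end{proposition}

\begin{proof}
\step1 Choose coordinates $(z_0,z_1,z')\in\R\times\R\times\R^{n-1}$ in
which $q=z_0^2-z_1^2-|z'|^2$. Then $dv=d^{-1/2}dz_0\,dz_1\,dz'$. The
hyperplane $z^\perp$ meets the segment $(\cosh t,\sinh t,0)$,
$0\leq t\leq1$, exactly when $(z_0,z_1)=r(\sinh t,\cosh t)$ for some such
$t$ and some $r\in\R$. We have $dz_0\,dz_1=|r|\,dr\,dt$ and
$q=-r^2-|z'|^2$. On each of the two sheets $r=\pm(a-|z'|^2)^{1/2}$ the
measure $\omega_a$ is therefore $\frac12d^{-1/2}dt\,dz'$, and together they
have mass $d^{-1/2}v_{n-1}a^{(n-1)/2}$. The formula for $\sigma$ follows
from Theorem \ref{thm_siegel}, since $z$ and $-z$ give the same wall.

\step2 Suppose that $\cS_a\neq\emptyset$. At a solution $z$, the
differential of $q$ takes the value $-2a$ on $z$. By Hensel's lemma, the
factor of $\fS_a$ coming from the primes dividing $2am$ can be computed
modulo a fixed power of $2am$. It is positive, and so lies between two
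positive constants.

For $p\nmid2am$, the local factor can be computed modulo $p$. It is
positive and equals $1\pm p^{-\lfloor r/2\rfloor}$, where $r$ is the rank
of $q$ modulo $p$. If $p\nmid d$, then $r\geq4$ and the factor is within
$p^{-2}$ of $1$. If $p\mid d$, it lies in $[1/2,2]$. The number of prime
divisors of $d$ is $o(\log d)$, so
$d^{-\varepsilon}\ll\fS_a\ll d^{\varepsilon}$.
\end{proof}

\section{The walls of a lattice of large discriminant}\label{sec_walls}

In this section and the next, $\cS$ is a wall system of type $(N,m)$, and
$d$ is large in terms of $n$ and $N$. The constants $C$ and the implied
constants depend only on $n$ and $N$. The exponent $\eta>0$ depends only on
$n$, and may decrease from line to line. Define $R$, $s$ and $T$ by
\[
(Ne^{2R})^{n+1}=d,\qquad s=R/3,\qquad T=2R/3 .
\]
We assume that $R>3$. Note that $e^{-s}=O(d^{-\eta})$ and $T+1<R$.

\subsection{Nearby walls have a common point}

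A wall is {\bf near} a point $x\in\bH$ if its distance from $x$ is at
most $R$.

\begin{lemma}\label{lem_pencil}
For every $x\in\bH$ there is a non-zero $u\in V$ such that $q(u,z)=0$ for
all walls $H_z$ near $x$.
\end{lemma}

\begin{proof}
By \eqref{eq_norm}, these vectors satisfy $\|z\|_x^2<Ne^{2R}$. By
Hadamard's inequality, $n+1$ linearly independent ones would generate a
sublattice of $\Lambda$ of covolume less than $\sqrt d$, which is impossible.
\end{proof}

The vector $u$ may be positive, isotropic or negative, and there is no bound on
the number of near walls. The next two lemmas are insensitive to both.
For a unit tangent vector $e$ at $x$, we write $x_t=x\cosh t+e\sinh t$.

\begin{lemma}\label{lem_shadow}
Let $\bH'\subset\bH$ be a hyperbolic subspace of dimension at least $2$,
let $x\in\bH'$, and let $u\neq0$ belong to the linear span of $\bH'$. Let
$Z\subset u^\perp$ be a set of negative vectors with $\dist(x,H_z)\geq s$
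for all $z\in Z$. Then, outside a set of directions $e\in T_x\bH'$ of
measure $O(e^{-s/2})$, the ray $(x_t)_{t\geq 0}$ meets no $H_z$ with
$z\in Z$, and $\dist(x_T,H_z)\geq s$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Assume that $Z\neq\emptyset$, and write $\langle\cdot,\cdot\rangle=-q$ on
$x^\perp$. After rescaling, each $z\in Z$ has the form
$z=x\sinh r+w\cosh r$, with $w\in x^\perp$ a unit vector and $r\geq s$. If
$\langle e,w\rangle\leq\tanh^2s$, then for $t\geq 0$
\begin{align*}
q(x_t,z)&=\cosh r\,\big(\tanh r\cosh t-\langle e,w\rangle\sinh t\big)\\
&\geq\cosh s\,\big(\tanh s\cosh t-\tanh^2s\,\sinh t\big)
=\tanh s\,\cosh(t-s).
\end{align*}
The right-hand side is positive, and equals $\sinh s$ for $t=T=2s$. It
remains to bound the measure of the directions $e$ for which
$\langle e,w\rangle>\tanh^2s$ for some $z\in Z$. This inequality implies
$|e-w|\leq3e^{-s}$.

Write $u=u_0x+u'$ with $u'\in T_x\bH'$. The condition $q(u,z)=0$ reads
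$\langle u',w\rangle=u_0\tanh r$. Hence $u'\neq0$, and we may assume that
$|u'|=1$. Then $|u_0|\leq\coth s<2$, and so
$|\langle u',w\rangle-u_0|\leq2e^{-s}$. Thus every exceptional direction
lies in the zone $|\langle u',e\rangle-u_0|\leq5e^{-s}$. This zone does not
depend on $z$, and has measure $O(e^{-s/2})$.
\end{proof}

\begin{lemma}\label{lem_late}
Let $P$ be a chamber and $x\in\bH$ any point. The set of directions $e$
for which exactly one of $x_T$, $x_{T+1}$ lies in $P$ has measure $O(e^{-T})$.
\end{lemma}

\begin{proof}
We may assume that $P$ meets the ball $B(x,R)$. Inside this ball, $P$ is
given by inequalities $q(\cdot,z)>0$ for walls near $x$. Take $u$ from
Lemma \ref{lem_pencil}, and a unit tangent vector $e_0$ at $x$ such that
$u\in\R x+\R e_0$. Let $W$ be a three-dimensional subspace containing $x$
and $e_0$. On $W$ our linear forms factor through the plane $W/\R u$.
Hence the system of inequalities on $W$ is either inconsistent or
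equivalent to at most two of them. A ray in the hyperbolic plane
$\bH\cap W$ can therefore enter or leave $P$ before time $R$ only across
one of two fixed geodesics.

Consider a geodesic at distance $r$ from $x$. If a ray making the angle
$\psi$ with the perpendicular meets it at time $t$, then
$\cos\psi=\tanh r\coth t$. For $t\geq T$, this confines $\cos\psi$ to an
interval of length $O(e^{-2T})$, and $\psi$ to a set of measure
$O(e^{-T})$. The uniform measure on the sphere disintegrates along the
great circles through $e_0$ with bounded density, and the lemma follows.
\end{proof}

\subsection{Deep points}

Let $\bH'$ be either $\bH$ or a wall, and $\Gamma'$ its stabilizer in
$\Gamma$. For $x\in\bH'$, let $h(x)$ be the distance from $x$ to the union
of the walls different from $\bH'$. We call $x$ a {\bf deep point of
$\bH'$} if $h(x)\geq s$.

\begin{proposition}\label{prop_deep}
Let $P'$ be any connected component of $\{x\in\bH'\ |\ h(x)>0\}$. The image
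of the set of deep points of $P'$ occupies a proportion $1-O(d^{-\eta})$ of
the volume of $\Gamma'\backslash\bH'$.
\end{proposition}

\begin{proof}
For $x\in\bH'$, the vector $u$ of Lemma \ref{lem_pencil} lies in the span
of $\bH'$: if $\bH'$ is a wall, it is itself near $x$.

\step1 We show that $h>s$ somewhere on $P'$. Let $x\in P'$ satisfy
$h(x)\leq s$. Some near wall does not contain $x$, so $u$ is not
proportional to $x$. Choose the sign of $u$ so that $q(x,u)\leq0$. The
plane spanned by $x$ and $u$ has signature $(1,1)$, hence the polynomial
$q(x+tu)=1+2tq(x,u)+t^2q(u)$ has a positive root. Take the first $t>0$ at
which its value is $1/4$, and put $x'=2(x+tu)\in\bH'$.

We have $q(x,x')\leq2$, so $\dist(x,x')<2$. For the walls near $x$ we have
$q(x',z)=2q(x,z)$. The other walls stay at distance greater than $R-2>s$
from the segment $[x,x']$. Therefore $x'\in P'$, and either $h(x')>s$ or
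$\sinh h(x')\geq2\sinh h(x)$. After finitely many repetitions we reach a
point with $h>s$.

\step2 Give $\Gamma'\backslash\bH'$ total mass $1$. Let $E$ be the image
in question and $\mu$ its mass, which is positive by Step 1. Let $x\in P'$
be deep, and apply Lemma \ref{lem_shadow} to the walls near $x$ other than
$\bH'$. The walls which are not near $x$ stay at distance at least $R-T=s$
from $[x,x_T]$. So $x_T$ is again a deep point of $P'$, outside a set of
directions of measure $O(e^{-s/2})$. By Theorem \ref{thm_gap},
\[
(1-Ce^{-s/2})\,\mu\leq\langle A_T\one_E,\one_E\rangle\leq\mu^2+Ce^{-cT}\mu .
\]
Dividing by $\mu$, we obtain the proposition.
\end{proof}

\begin{corollary}\label{cor_trans}
The group $\Gamma$ acts transitively on the set of chambers.
\end{corollary}

\begin{proof}
The images of any two chambers in $\cM$ have mass greater than $1/2$, so
they intersect.
\end{proof}

\section{The dimension of the absolute of a chamber}\label{sec_dim}

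\begin{theorem}\label{thm_dim}
Let $\cS$ be a wall system of type $(N,m)$ and density $\sigma$ in a
lattice of signature $(1,n)$, $n\geq3$. If $d\geq d_0(n,N)$, then for every
chamber $P$
\[
\dim_H\Abs P=n-1-\sigma\big(1+O(d^{-\eta})\big).
\]
\end{theorem}

\begin{proof} Subsection \ref{sub_dimproof}. \end{proof}

Let $\Gamma_P\subset\Gamma$ be the stabilizer of $P$. Put
\[
\cN=\Gamma_P\backslash\bH,\qquad\Omega=\Gamma_P\backslash P\subset\cN .
\]
By Corollary \ref{cor_trans}, the covering $\cN\to\cM$ identifies $\Omega$
with the complement of the walls in $\cM$. We normalize the volumes on
$\cM$ and $\cN$, and the Liouville measures, so that $\Omega$ has mass $1$.
Norms and scalar products are taken in $L^2(\cN)$ unless stated otherwise.

\subsection{The bottom of the spectrum}

Let $\lambda_0$ be the bottom of the spectrum of $-\Delta$ on $\cN$, and
put $\theta=n-1-\dim_H\Abs P$.

\begin{proposition}\label{prop_apriori}
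We have $\lambda_0=\theta(n-1-\theta)$ and $\theta=O(d^{-\eta})$.
\end{proposition}

\begin{proof}
Let $h$ be the distance to the union of the walls. By Proposition
\ref{prop_deep}, the Lipschitz function $\min(h,1)\one_\Omega$ has Rayleigh
quotient $O(d^{-\eta})$. Hence $\lambda_0=O(d^{-\eta})$. Let $\delta$ be the
critical exponent of $\Gamma_P$. By Sullivan's theorem \cite{Su},
$\lambda_0$ equals $\delta(n-1-\delta)$ if $\delta\geq(n-1)/2$, and
$(n-1)^2/4$ otherwise. So $\delta=n-1-O(d^{-\eta})$, and $\Gamma_P$ is
non-elementary. By the Bishop--Jones theorem \cite{BJ,Pa}, $\delta$ is the
Hausdorff dimension of the conical limit set of $\Gamma_P$.

This set lies in $\Abs P$, and contains all points of $\Abs P$ except,
possibly, the countably many cusp points of $\Gamma$; compare
\cite[Section 5]{ASV}. Indeed, a ray in $P$ which does not end at a cusp
point returns to a compact subset of $\cM$ at arbitrarily large times. The
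walls are locally finite, so the part of $\overline P$ lying over this
subset is compact modulo $\Gamma_P$. Thus $\dim_H\Abs P=\delta$.
\end{proof}

\begin{proposition}\label{prop_poincare}
Let $f\geq0$ be a compactly supported Lipschitz function on $\cN$. Then
\[
\big\|f-\langle f,\one_\Omega\rangle\one_\Omega\big\|\leq C\|\nabla f\| .
\]
\end{proposition}

\begin{proof}
Write $f=f_{\rm in}+f_{\rm out}$, where $f_{\rm in}=f\one_\Omega$.

\step1 Let $Q\subset\bH$ be a closed half-space and $r=\dist(\cdot,Q)$. The
function $w_Q=\log\cosh r$ is of class $C^1$, and outside $Q$
\[
\Delta w_Q=\cosh^{-2}r+(n-1)\tanh^2r\geq1 .
\]
Since $P$ is convex, the $\Gamma_P$-invariant function
$w=\log\cosh\dist(\cdot,P)$ is the supremum of the $w_Q$ over all
$Q\supset P$. In particular, it is subharmonic. On a sufficiently small
ball around a point outside $\overline P$, only half-spaces disjoint from
the ball contribute to the supremum. Hence
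$\Delta w\geq\one_{\cN\setminus\Omega}$ in the sense of measures. Also,
$|\nabla w|\leq\one_{\cN\setminus\Omega}$ almost everywhere. Therefore
\[
\|f_{\rm out}\|^2\leq\int f^2\Delta w=-2\int f\,\nabla f\cdot\nabla w
\leq2\|f_{\rm out}\|\,\|\nabla f\| ,
\]
which gives $\|f_{\rm out}\|\leq2\|\nabla f\|$.

\step2 By Theorem \ref{thm_gap}, there is $t=t(n)$ such that the spherical
mean $A_t^{\cM}$ has norm at most $1/2$ on the functions of mean zero on
$\cM$. On $\cN$, consider the quadratic form
$\mathcal E(g)=\langle g-A_tg,g\rangle$. It equals half the integral of
$(g(x_t)-g(x))^2$ over the unit tangent bundle. So it is non-negative,
$\mathcal E(f)\leq t^2\|\nabla f\|^2$ and
$\mathcal E(f_{\rm out})\leq2\|f_{\rm out}\|^2$. With Step 1, this gives
$\mathcal E(f_{\rm in})\leq C\|\nabla f\|^2$.

Let $f_0$ be the function $f|_\Omega$, regarded as a function on $\cM$. The
lifts of $f_0$ and $f_{\rm in}$ to $\bH$ agree on $P$. Outside $P$, the
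first is non-negative and the second vanishes. Hence
$A_t^{\cM}f_0\geq A_tf_{\rm in}$ on $\Omega$, and
\[
\tfrac12\big\|f_{\rm in}-\langle f,\one_\Omega\rangle\one_\Omega\big\|^2
\leq\langle f_0-A_t^{\cM}f_0,f_0\rangle_{\cM}
\leq\mathcal E(f_{\rm in})\leq C\|\nabla f\|^2 .
\]
Together with Step 1, this proves the proposition.
\end{proof}

\subsection{The flux through the walls}

The indicator $\one_\Omega$ approximates the ground state only up to an
error of squared norm $O(\lambda_0)$, which is the order of the quantity we
want to compute. We get around this by testing against
\[
F=(A_T-A_{T+1})\one_\Omega .
\]
This function records the whole flux through the walls, but spreads it
over a set of much larger volume.

\begin{proposition}\label{prop_flux}
We have
\[
\langle F,\one_\Omega\rangle=\sigma\big(1+O(d^{-\eta})\big),
\qquad\|F\|^2=O(\sigma d^{-\eta}).
\]
\end{proposition}

\begin{proof}
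\step1 Since $P$ is convex, $\langle A_t\one_\Omega,\one_\Omega\rangle$ is
the measure of the unit vectors of $\cM$ whose geodesic crosses no wall up
to time $t$. So $\langle F,\one_\Omega\rangle$ is the measure of those whose
first crossing occurs between the times $T$ and $T+1$.

Let $\Sigma$ be the set of pairs formed by a wall and a transverse unit
vector based on it, modulo $\Gamma$. Under the map from $\Sigma\times\R$ to
the unit tangent bundle given by the geodesic flow, the Liouville measure
pulls back to $\nu\otimes dt$ (Santal\'o's formula). Here $\nu$ is a
constant multiple of $|\cos\psi|\,d{\rm area}\,de$, where $\psi$ is the
angle with the normal. By the definition of the density,
$\nu(\Sigma)=\sigma$. For $\xi\in\Sigma$, let $\ell(\xi)$ be the time which
the backward ray of $\xi$ takes to reach another wall. Then
\[
\langle F,\one_\Omega\rangle=\int_T^{T+1}\nu\{\xi\ |\ \ell(\xi)>t\}\,dt .
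\]
By Proposition \ref{prop_deep}, all but a proportion $O(d^{-\eta})$ of the
points of each $\Gamma_z\backslash H_z$ are deep. At such a point $x$, apply
Lemma \ref{lem_shadow} with $\bH'=\bH$ to the walls near $x$ other than
$H_z$. It shows that $\ell\geq R>T+1$ outside a set of directions of
measure $O(d^{-\eta})$. This proves the first estimate.

\step2 The number $|F(x)|$ is at most the measure of the set of directions
for which exactly one of $x_T$, $x_{T+1}$ lies in $\Omega$. By Lemma
\ref{lem_late}, $\sup|F|=O(d^{-\eta})$. By the invariance of the Liouville
measure, $\int_{\cN}|F|$ is at most the measure of the set of oriented unit
segments with exactly one end in $\Omega$. Reversing the segments which end
in $\Omega$, we see that this measure is at most $2\sigma$. The second
estimate follows.
\end{proof}

\subsection{Proof of the dimension formula}\label{sub_dimproof}

\begin{proof}[Proof of Theorem \ref{thm_dim}]
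\step1 Choose compactly supported Lipschitz functions $f_j$ on $\cN$ with
$\|f_j\|=1$ and $\|\nabla f_j\|^2\to\lambda_0$. Passing to absolute values,
we may assume that $f_j\geq0$. The spectral measures of the $f_j$
concentrate at $\lambda_0=\theta(n-1-\theta)$. Hence
\[
\|(A_T-A_{T+1})f_j-\Phi f_j\|\to0,\qquad
\Phi:=\varphi_\theta(T)-\varphi_\theta(T+1).
\]
Write $f_j=c_j\one_\Omega+g_j$ with $g_j\perp\one_\Omega$. By Proposition
\ref{prop_poincare}, $\limsup\|g_j\|^2\leq C\theta$. In particular,
$c_j\geq1/2$ for large $j$. The operators $A_t$ are self-adjoint, so
\[
\Phi c_j+o(1)=\langle f_j,F\rangle
=c_j\langle\one_\Omega,F\rangle+\langle g_j,F\rangle .
\]
By Proposition \ref{prop_flux}, we conclude that
\begin{equation}\label{eq_key}
\Phi=\sigma\big(1+O(d^{-\eta})\big)+O\big(d^{-\eta}\sqrt{\theta\sigma}\big).
\end{equation}

\step2 We compute $\Phi$ from \eqref{eq_spherical}. The function
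$b_t(e)=\log(\cosh t-e_1\sinh t)$ satisfies $|b_t|\leq t$. We have
$\theta(T+1)\leq1$ by Proposition \ref{prop_apriori}, so
$\varphi_\theta(t)=1-\theta\int b_t\,de+O(\theta^2T^2)$ for $t\leq T+1$.
Moreover,
\[
b_t(e)=t+\log\frac{1-e_1}2+\log\Big(1+e^{-2t}\,\frac{1+e_1}{1-e_1}\Big).
\]
The last term has integral $O(e^{-t})$, because $\log(1+y)\leq\sqrt y$ and
$(1-e_1)^{-1/2}$ is integrable on $S^{n-1}$ for $n\geq3$. Therefore
\[
\Phi=\theta\big(1+O(e^{-T}+\theta T^2)\big)=\theta\big(1+O(d^{-\eta})\big).
\]
Comparing with \eqref{eq_key}, we get
$|\theta-\sigma|\leq Cd^{-\eta}(\theta+\sigma)$. Thus
$\theta=\sigma(1+O(d^{-\eta}))$.
\end{proof}

\section{Spheres in the absolute of a chamber}\label{sec_spheres}

We now look for a rational hyperbolic subspace which meets no wall. It
will be the orthogonal complement to several short vectors of the dual
lattice $\Lambda^\vee$. To find them, we use the non-divergence of
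unipotent flows.

\begin{theorem}[Dani \cite{Da}]\label{thm_dani}
For every $\rho$ there is a compact set $\mathcal K$ of unimodular
lattices in $\R^\rho$ with the following property. Let $L$ be a unimodular
lattice and $U\subset SL_\rho(\R)$ a unipotent one-parameter subgroup.
Then either the orbit $UL$ meets $\mathcal K$, or $U$ preserves a proper
non-zero subspace spanned by vectors of $L$.
\end{theorem}

\begin{theorem}\label{thm_spheres}
Let $\Lambda$ be an integral lattice of signature $(1,\rho-1)$, and
$r=\lfloor\rho/2\rfloor\geq3$. If $d\geq d_0(\rho,N)$, there is a rational
subspace $W\subset V$ of signature $(1,r-1)$ such that $H_z\cap W=\emptyset$
for all $z\in\Lambda$ with $-N\leq q(z)<0$.
\end{theorem}

\begin{proof}
\step1 Let $U\subset SO^+(V)$ be a non-trivial unipotent one-parameter
subgroup. Its conjugates generate $SO^+(V)$, which acts irreducibly on $V$.
So for each proper non-zero rational subspace, the elements $g$ such that
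$gUg^{-1}$ preserves it form a proper algebraic subset. Hence some
conjugate of $U$ preserves no such subspace. By Theorem \ref{thm_dani},
there is $x\in\bH$ such that $d^{-1/(2\rho)}\Lambda$, with the norm
$\|\cdot\|_x$, is isometric to a lattice from $\mathcal K$. The lattice
$\Lambda^\vee$ differs from the Euclidean dual of $\Lambda$ by an isometry
of this norm. Its covering radius is therefore $O(d^{-1/(2\rho)})$.

\step2 By the prime number theorem in progressions, there is a prime
$p\equiv1\bmod 8\cdot N!$ with $p\nmid d$ and $p=O(\log d)$. By quadratic
reciprocity, $-1,\dots,-N$ are non-zero squares modulo $p$.

The quadratic space $\Lambda/p\Lambda$ is non-degenerate of dimension
$\rho\geq2r$. It is the sum of $r-1$ hyperbolic planes and a
non-degenerate space of dimension at least $2$, which represents a
non-square. So it has an $r$-dimensional subspace $\overline W$ on which
every non-zero value of $q$ is a non-square. Let
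$\overline w_1,\dots,\overline w_{\rho-r}\in\Lambda^\vee/p\Lambda^\vee$ be
a basis of the annihilator of $\overline W$.

\step3 Choose orthogonal vectors $e_1,\dots,e_{\rho-r}\in x^\perp$ with
$q(e_i)=-1/(2N)$. By Step 1, the $\overline w_i$ have lifts
$w_i\in\Lambda^\vee$ with $\|w_i-e_i\|_x=O(p\,d^{-1/(2\rho)})$. For large
$d$ these lifts are linearly independent, span a negative definite
subspace, and satisfy $|q(w_i)|<1/N$. Let $W$ be their orthogonal
complement.

Suppose that $y\in H_z\cap W$, where $z\in\Lambda$ and $-N\leq q(z)<0$.
Then $z$ and the $w_i$ lie in the negative definite space $y^\perp$. By
the Cauchy--Schwarz inequality, $|q(z,w_i)|<1$. These numbers are
integers, so they vanish. Thus $z$ reduces to a vector of $\overline W$,
although $q(z)$ is a non-zero square modulo $p$. This is a contradiction.
\end{proof}

\section{The isotropic boundary of a hyperk\"ahler manifold}\label{sec_appl}

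\subsection{Proofs of the main theorems}\label{sub_proofs}

Take $\Lambda=\NS(M)$ and $n=\rho-1$. Let $\cS$ be the set of primitive MBM
classes in $\Lambda$, and $P$ the ample chamber.

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_mbm}, $\cS$ is a wall system whose type depends
only on the deformation type of $M$. By Proposition \ref{prop_density}, its
density is \eqref{eq_sigmaM} and satisfies the stated bounds. For large $d$
the formula for $\delta(M)$ is Theorem \ref{thm_dim}. For bounded $d$ the
density is bounded away from zero, and it suffices to enlarge the implied
constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_spectrum}]
If $\delta(M)\leq\delta_0$, then $\cS\neq\emptyset$, and $d$ is bounded by
Theorem \ref{thm_main}. There are finitely many lattices of given rank and
bounded discriminant, and each carries finitely many wall systems of type
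$(N,m)$. A wall system formed by MBM classes has finitely many chambers up
to isometry \cite{AV3}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_carpet}]
Let $d$ be large, and take $W$ from Theorem \ref{thm_spheres}. The subspace
$\bH\cap W$ meets no wall, so it lies in a chamber. We may assume that this
chamber is $P$. This is clear if $\cS=\emptyset$, and otherwise we
translate $W$ using Corollary \ref{cor_trans}. The boundary of $\bH\cap W$
is then a sphere of dimension $r-2\geq1$ in $\Abs P$. The stabilizer of the
rational subspace $W$ in the Hodge monodromy group acts on $\bH\cap W$ as a
lattice. It preserves $P$, so its elements are induced by automorphisms of
$M$ \cite{Ma}. Finally, a non-empty carpet is dense in the limit set
\cite[Section 6]{ASV}.
\end{proof}

\begin{remark}
Proposition \ref{prop_mbm} uses only that the set of primitive MBM classes
is symmetric, monodromy invariant and of bounded square. The same is true
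of the classes which define the walls of the movable cone
\cite[Section 6]{Ma}. Hence Theorem \ref{thm_main} also holds for the
isotropic boundary of the movable cone, with the singular series of the
divisorial MBM classes.
\end{remark}

\subsection{Examples}

\begin{proposition}\label{prop_upper}
Let $M$ be a projective K3 surface with $\rho\geq4$ and $d$ square-free.
Then $\NS(M)$ contains a $(-2)$-class, and every sphere in the isotropic
boundary of the ample cone has dimension at most $\rho/2-1$.
\end{proposition}

\begin{proof}
Let $K\subset\NS(M)$ be a primitive sublattice of signature $(1,k-1)$ with
$k\geq(\rho+3)/2$. For every prime $p$, the bilinear form on $\NS(M)/p$ has
rank at least $\rho-1$. Its restriction to $K/p$ has rank at least
$\rho-1-2(\rho-k)\geq2$. So $K\otimes\Z_p$ contains an even unimodular
lattice of rank two, and represents $-2$. Since $K$ is indefinite of rank
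at least $4$, it contains a $(-2)$-class $z$. The choice $K=\NS(M)$ proves
the first assertion.

The sphere at infinity of $\bH\cap K_\R$ has points on both sides of $H_z$,
so it is not contained in the isotropic boundary. By
\cite[Theorem 6.2]{ASV}, the carpet is a countable union of spheres defined
by rational subspaces, and any sphere of positive dimension in it lies in
one of them. We have shown that these subspaces have dimension at most
$\rho/2+1$.
\end{proof}

\begin{example}\label{ex_prime}
Let $M$ be a K3 surface with $\rho=4$ and $d$ an odd prime. Then
$d\equiv3\bmod4$. Every such prime occurs, since one can take for $\NS(M)$
the sum of a hyperbolic plane and a negative definite even binary lattice.
Let $\chi=\chi_{-d}$ be the quadratic character of $\Q(\sqrt{-d})$. The
local factor of $\fS_2$ is $1-\chi(p)p^{-2}$ for $p\nmid2d$, and $1\pm1/d$
for $p=d$. For $p=2$ we divide the equation by $2$ and obtain a smooth
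quadric, so the factor is $2(1-\chi(2)/4)$. As $v_2=\pi$, we find
\[
\sigma(M)=\frac{\pi\,\fS_2}{\sqrt d}=\frac{2\pi\,(1\pm1/d)}{\sqrt d\;L(2,\chi)} .
\]
This gives the formula stated in the introduction.
\end{example}

\begin{example}
The classical Apollonian gasket comes from the vectors of square $-1$ for
the form $(x_1+\dots+x_4)^2-2(x_1^2+\dots+x_4^2)$, which has $d=16$
\cite[Section 7]{ASV}. The local factor is $2$ for $p=2$, and
$1-\chi_{-4}(p)p^{-2}$ for odd $p$. Hence
$\sigma=\pi/(4L(2,\chi_{-4}))=0.857\ldots$, while the codimension of the
gasket is $0.694\ldots$ \cite{VW}. So the main term has about the right
size even for this small discriminant.
\end{example}

{\small
\begin{thebibliography}{ABSW}

\bibitem[ABSW]{ABSW} I. Agol, M. Belolipetsky, P. Storm, K. Whyte,
{\em Finiteness of arithmetic hyperbolic reflection groups},
Groups Geom. Dyn. 2 (2008), 481--498

\bibitem[ASV]{ASV} E. Amerik, A. Soldatenkov, M. Verbitsky,
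{\em Apollonian carpets and the boundary of the K\"ahler cone of a
hyperk\"ahler manifold}, arXiv:2402.11697

\bibitem[AV1]{AV1} E. Amerik, M. Verbitsky,
{\em Rational curves on hyperk\"ahler manifolds},
Int. Math. Res. Not. 2015, no. 23, 13009--13045

\bibitem[AV2]{AV2} E. Amerik, M. Verbitsky,
{\em Morrison--Kawamata cone conjecture for hyperk\"ahler manifolds},
Ann. Sci. \'Ec. Norm. Sup\'er. 50 (2017), 973--993

\bibitem[AV3]{AV3} E. Amerik, M. Verbitsky,
{\em Hyperbolic geometry of the ample cone of a hyperk\"ahler manifold},
Res. Math. Sci. 3 (2016), Paper No. 7

\bibitem[Ba1]{Ba1} A. Baragar, {\em The ample cone for a K3 surface},
Canad. J. Math. 63 (2011), 481--499

\bibitem[Ba2]{Ba2} A. Baragar,
{\em The Apollonian circle packing and ample cones for K3 surfaces},
arXiv:1708.06061

\bibitem[BJST]{BJST} I. Benjamini, J. Jonasson, O. Schramm, J. Tykesson,
{\em Visibility to infinity in the hyperbolic plane, despite obstacles},
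ALEA 6 (2009), 323--342

\bibitem[BJ]{BJ} C. Bishop, P. Jones,
{\em Hausdorff dimension and Kleinian groups}, Acta Math. 179 (1997), 1--39

\bibitem[BR]{BR} M. Borovoi, Z. Rudnick,
{\em Hardy--Littlewood varieties and semisimple groups},
Invent. Math. 119 (1995), 37--66

\bibitem[BM]{BM} S. Brandhorst, G. Mezzedimi,
{\em Borcherds lattices and K3 surfaces of zero entropy}, arXiv:2211.09600

\bibitem[BS]{BS} M. Burger, P. Sarnak, {\em Ramanujan duals II},
Invent. Math. 106 (1991), 1--11

\bibitem[Da]{Da} S. G. Dani,
{\em On orbits of unipotent flows on homogeneous spaces, II},
Ergodic Theory Dynam. Systems 6 (1986), 167--182

\bibitem[Do1]{Do1} I. Dolgachev,
{\em Orbital counting of curves on algebraic surfaces and sphere packings},
in: K3 surfaces and their moduli, Progr. Math. 315 (2016), 17--53

\bibitem[Do2]{Do2} I. Dolgachev, {\em Salem numbers and Enriques surfaces},
arXiv:1601.04222

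\bibitem[FP]{FP} A. Ferguson, M. Pollicott,
{\em Escape rates for Gibbs measures},
Ergodic Theory Dynam. Systems 32 (2012), 961--988

\bibitem[KL]{KL} G. Keller, C. Liverani,
{\em Rare events, escape rates and quasistationarity: some exact formulae},
J. Stat. Phys. 135 (2009), 519--534

\bibitem[Ki1]{Ki1} K. Kikuta,
{\em Geometrical finiteness for automorphism groups via cone conjecture},
arXiv:2406.18438

\bibitem[Ki2]{Ki2} K. Kikuta,
{\em Quasi-isometry classes of automorphism groups of K3 surfaces via
Sierpi\'nski spaces}, arXiv:2611.17113

\bibitem[Mag]{Mag} M. Magee,
{\em Quantitative spectral gap for thin groups of hyperbolic isometries},
J. Eur. Math. Soc. 17 (2015), 151--187

\bibitem[Ma]{Ma} E. Markman,
{\em A survey of Torelli and monodromy results for holomorphic-symplectic
varieties}, Springer Proc. Math. 8 (2011), 257--322

\bibitem[Ni]{Ni} V. Nikulin, {\em Elliptic fibrations on K3 surfaces},
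Proc. Edinb. Math. Soc. 57 (2014), 253--267

\bibitem[OS]{OS} H. Oh, N. Shah,
{\em Equidistribution and counting for orbits of geometrically finite
hyperbolic groups}, J. Amer. Math. Soc. 26 (2013), 511--562

\bibitem[Pa]{Pa} F. Paulin,
{\em On the critical exponent of a discrete group of hyperbolic isometries},
Differential Geom. Appl. 7 (1997), 231--236

\bibitem[PR]{PR} G. Prasad, A. Rapinchuk,
{\em Developments on the congruence subgroup problem after the work of
Bass, Milnor and Serre}, arXiv:0809.1622

\bibitem[Ra]{Ra} M. S. Raghunathan, {\em On the congruence subgroup problem},
I: Publ. Math. IH\'ES 46 (1976), 107--161; II: Invent. Math. 85 (1986), 73--117

\bibitem[Si]{Si} C. L. Siegel,
{\em Indefinite quadratische Formen und Funktionentheorie I},
Math. Ann. 124 (1951), 17--54

\bibitem[Su]{Su} D. Sullivan,
{\em Related aspects of positivity in Riemannian geometry},
J. Differential Geom. 25 (1987), 327--351

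\bibitem[Ta]{Ta} T. Takatsu,
{\em Blown-up boundaries associated with ample cones of K3 surfaces},
arXiv:2312.13831

\bibitem[V]{V} M. Verbitsky,
{\em Mapping class group and a global Torelli theorem for hyperk\"ahler
manifolds}, Duke Math. J. 162 (2013), 2929--2986; errata, 169 (2020), 1037--1038

\bibitem[VW]{VW} P. Vytnova, C. Wormell,
{\em Hausdorff dimension of the Apollonian gasket},
Invent. Math. 239 (2025), 909--946

\bibitem[We]{We} A. Weil, {\em Adeles and algebraic groups},
Progr. Math. 23, Birkh\"auser, 1982

\bibitem[Yu]{Yu} X. Yu, {\em K3 surface entropy and automorphism groups},
arXiv:2211.07526

\end{thebibliography}
}

\end{document}
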